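\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{inva}{Invariant}
\newtheorem{cor}{Corollary}
\newcommand{\ccl}{\operatorname{ccl}}

\title{The largest complete minor in biased Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a complete minor can Maker build in the $(1:b)$ Maker-Breaker game on $K_n$? The order of magnitude was known when $b$ is linear in $n$. We show that it is $n/\sqrt{b\log(n/b)}$ in the whole range $2\leq b\leq(1/2-\epsilon)n$. This agrees with the random graph of the same density, and Maker attains it by playing randomly. The condition $b\geq2$ is necessary: in the unbiased game the answer is $(1/2+o(1))n$.
\end{abstract}

\section{Introduction}

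In a $(1:b)$ Maker-Breaker game on $K_n$, two players take turns claiming free edges until none are left. Maker starts and takes one edge per turn, while Breaker takes $b$. Maker wins if her final graph $M$ has a prescribed increasing property. The least $b$ for which Breaker can stop her is the threshold bias of the property.

A $K_t$-minor in a graph $G$ is a family of $t$ disjoint connected vertex sets, called branch sets, every two of which are joined by an edge. The largest such $t$ is the Hadwiger number $\ccl(G)$. We write $h(n,b)$ for the largest $t$ such that Maker has a strategy to build a $K_t$-minor in the $(1:b)$ game.

Bednarska and Pikhurko \cite{BedPik} proved that Breaker can keep $M$ acyclic if $b\geq n/2$. The study of $h(n,b)$ below this bias goes back to Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}, who showed that $h(n,b)=\Omega(\sqrt{n/\log n})$ for $b\leq(1/2-\epsilon)n$. Krivelevich \cite{Kri} improved this to $\Omega(\sqrt n)$. In the other direction, a $K_t$-minor needs $\binom t2$ edges, so
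\begin{equation}\label{trivial}
h(n,b)=O\bigl(n/\sqrt b\bigr).
\end{equation}
These bounds match when $b$ is linear in $n$. They leave open the order of $h(n,b)$ for $b=o(n)$, and with it the threshold bias of the $K_t$-minor game for $t\gg\sqrt n$. We are not aware of any earlier improvement on the order of \eqref{trivial}.

If both players move randomly, $M$ is a random graph of density about $1/(b+1)$. Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}, for constant $p$, and Fountoulakis, K\"uhn and Osthus \cite{FKO}, for $np\to\infty$ and $p$ bounded away from $1$, showed that with high probability
\begin{equation}\label{random}
\ccl(G(n,p))=(1+o(1))\frac{n}{\sqrt{\log_{1/(1-p)}(np)}}.
\end{equation}
This is smaller than \eqref{trivial} by a factor of order $\sqrt{\log(n/b)}$. Our main result is that Breaker can enforce this factor against every strategy of Maker, as soon as he has two edges per turn.

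\begin{theo}\label{main}
There is a constant $C$, and for every $\epsilon>0$ there is $c>0$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $2\leq b\leq n/2$, Breaker has a strategy ensuring
\[\ccl(M)\leq \frac{Cn}{\sqrt{b\log(n/b)}}.\]
\item If $1\leq b\leq(1/2-\epsilon)n$ and Maker always claims a uniformly random free edge, then against every strategy of Breaker, with high probability,
\[\ccl(M)\geq \frac{cn}{\sqrt{b\log(n/b)}}.\]
\end{enumerate}
In particular, $h(n,b)=\Theta\bigl(n/\sqrt{b\log(n/b)}\bigr)$ for $2\leq b\leq(1/2-\epsilon)n$.
\end{theo}

Random play is therefore optimal up to a constant factor, as it is in the fixed subgraph games of Bednarska and \L{}uczak \cite{BedLuc}. The substance of Theorem \ref{main} is part (i). Part (ii) follows by standard arguments from results of Krivelevich \cite{Kri} and of Krivelevich and Nenadov \cite{KriNen}.

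The agreement with the random graph does not extend to the leading constant. For fixed $b$, Maker does at least as well as $G(n,1/b)$, although her graph only has density $1/(b+1)$.

\begin{theo}\label{fixed}
For every fixed $b\geq2$,
\[h(n,b)\geq(1-o(1))\frac{n}{\sqrt{\log_{b/(b-1)}n}}.\]
\end{theo}

For $b=1$ even the order of magnitude in \eqref{random} is the wrong prediction.

\begin{theo}\label{unbiased}
For large $n$ we have $n/2-2n^{2/3}\leq h(n,1)\leq n/2+\log_2n+1$.
\end{theo}

In terms of the threshold bias, these results read as follows.

\begin{cor}\label{threshold}
Let $n$ be large. The threshold bias of the $K_t$-minor game is
\[\Theta\left(\frac{n^2}{t^2\log(t^2/n)}\right)\qquad\text{for }2\sqrt n\leq t\leq\frac{n}{\sqrt{\log n}},\]
and it is exactly $2$ for $Cn/\sqrt{\log n}\leq t\leq n/2-2n^{2/3}$.
\end{cor}

Section \ref{section2} contains the proof of Theorem \ref{main}, and Section \ref{section3} that of Theorem \ref{fixed}. In Section \ref{section4} we treat the unbiased game and deduce Corollary \ref{threshold}.

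\subsection{Notation}

Logarithms without a base are natural, and $d=n/b$ throughout. We abbreviate ``with probability tending to $1$ as $n\to\infty$'' to whp. For disjoint vertex sets $X,Y$ of a graph $G$, we write $e_G(X)$ for the number of edges inside $X$ and $e_G(X,Y)$ for the number of edges between $X$ and $Y$.

\section{Proof of Theorem \ref{main}}\label{section2}

We begin with a sketch of part (i). To ruin a family of branch sets, Breaker can claim all the edges between two of them. For a single family this is the box game of Chv\'atal and Erd\H{o}s \cite{ChvErd}, with Breaker as the player who tries to fill a box. Since Maker can choose her branch sets after the game, he has to win exponentially many overlapping box games at once. (Polynomially many such games, with boxes of size two, occur in the diameter game of Balogh, Martin and Pluh\'ar \cite{BMP}, where a second move per turn also changes the outcome.)

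Every box will have a value that grows as Breaker fills it. Every family will have a weight that is exponentially small in the total value of its boxes, in the spirit of \cite{ErdSel} and of the multiplicative weights method \cite{LitWar}. Breaker cannot simply reduce the total weight greedily: this may concentrate his effort on a few boxes, which Maker then spoils with one edge each. Instead he plays in phases, and in each phase he spreads his edges over more boxes than Maker has time to spoil. When this is impossible he gives up some boxes, and doing so lowers the damage that one edge of Maker can cause. The potential will account for both kinds of progress.

\subsection{Candidates and boxes}

If $2\leq d\leq d_0$ for an absolute constant $d_0$, part (i) follows from \eqref{trivial}. We may therefore assume that $d$ exceeds any absolute constant that we need. Set
\[\gamma=3000,\qquad \lambda=d^{-1/2},\qquad \nu=\min\{1,d/b\},\qquad a=\max\{1,\lfloor b/4\rfloor\},\]
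\[s=\left\lfloor\sqrt{\frac{a\log d}{10\gamma}}\right\rfloor,\qquad k=\left\lceil\frac ns\right\rceil.\]
Then $b/8\leq a\leq b/2$ and $1\leq s^2\leq n$. It follows that
\begin{equation}\label{sizes}
2k=O\left(\frac{n}{\sqrt{b\log d}}\right),\qquad \binom k2-1\geq\frac{n^2}{4s^2}-1\geq\frac{nd}{\log d}.
\end{equation}
We will show that Breaker can prevent a $K_{2k}$-minor.

A \emph{candidate} is a forest $T\subseteq K_n$ with exactly $k$ components, each having at most $s$ vertices. Components may be single vertices. For every two components of $T$, the set of all edges of $K_n$ between them is a \emph{box} of $T$. The boxes of one candidate are pairwise disjoint and have at most $s^2$ edges each. Boxes of different candidates are regarded as different objects even if they are equal as sets, and $T_B$ denotes the candidate of a box $B$.

In a $K_{2k}$-minor, fewer than $k$ branch sets have more than $s$ vertices. Taking spanning trees of $k$ of the others, we see that it suffices to prove the following:
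\begin{equation}\label{goal}
\text{every candidate $T\subseteq M$ has a box containing no edge of $M$.}
\end{equation}

Our bookkeeping starts after Maker's first move. From then on, a round is a turn of Breaker followed by a move of Maker. There are at most $nd$ rounds, and they will be grouped into phases. Every box $B$ has a \emph{value} $\omega(B)$, which is updated only at the end of a phase. Initially $\omega(B)=0$ if $B$ contains Maker's first edge, and $\omega(B)=d^{-1/10}$ otherwise. The following will hold between phases.

\begin{inva}\label{values}
If Maker has an edge in $B$, then $\omega(B)=0$. If Breaker has $j$ edges in $B$, then $0\leq\omega(B)\leq d^{-1/10}e^{\gamma j/a}$. In particular $\omega(B)\leq1$, by the choice of $s$.
\end{inva}

Let $\Phi(T)$ be the sum of the values of the boxes of $T$. Put $\rho(T)=0$ if Breaker has an edge of the forest $T$. Otherwise put $\rho(T)=\nu^f$, where $f$ is the number of free edges of $T$. The \emph{weight} of $T$ and the total weight are
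\[\pi(T)=\rho(T)e^{-\lambda\Phi(T)},\qquad \Psi=\sum_T\pi(T).\]
There are edgeless candidates, so $\Psi>0$. A candidate violating \eqref{goal} has final weight $1$. Thus it is enough to end the game with $\Psi<1$.

The \emph{mass} of a box is $\mu(B)=\pi(T_B)\omega(B)$, and the \emph{load} of an edge $e$ is $w(e)=\sum_{B\ni e}\mu(B)$. We define
\[\Theta=\max\Bigl(\{d^{-1/5}\Psi\}\cup\{w(e):e\text{ is free}\}\Bigr).\]
An edge lies in at most one box of each candidate, so
\begin{equation}\label{range}
d^{-1/5}\Psi\leq\Theta\leq\Psi.
\end{equation}

\subsection{Breaker's strategy}

We describe one phase. Unprimed quantities refer to its beginning, and primed ones to the moment after the values have been updated. The phase lasts $K=\lceil\Psi/\Theta\rceil$ rounds. By \eqref{range},
\begin{equation}\label{length}
\Psi\leq K\Theta\leq2\Psi,\qquad K\leq2d^{1/5}.
\end{equation}

Breaker first draws up a list $S$ of free edges, starting from $S=\emptyset$. Call a box \emph{saturated} if it contains at least $a$ edges of the current list. As long as $|S|<2aK$, he looks for a free edge $e\notin S$ such that the unsaturated boxes containing $e$ have total mass at least $\frac34\Theta$, and adds it to $S$. The phase is \emph{full} if the list reaches size $2aK$, and \emph{short} if he runs out of suitable edges earlier.

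For the final list, let $\sigma(B)=\min\{a,|B\cap S|\}$. Adding an edge raises this quantity by one exactly for the unsaturated boxes containing that edge. Therefore
\begin{equation}\label{hits}
\tfrac34\Theta|S|\leq\sum_B\mu(B)\sigma(B)\leq\Theta|S|.
\end{equation}

During the phase, the \emph{running weight} of a candidate is its weight computed from the current $\rho$ and the $\Phi$ from the start of the phase. The \emph{danger} of a free edge is the total running weight of the forests that contain it. In each of the $K$ rounds Breaker does the following.

\begin{itemize}
\item If $\nu<1$, he claims $2a$ edges one after another, each time a free edge of maximum danger.
\item He claims $2a$ free edges of $S$, or all of them if there are fewer.
\item He makes his remaining moves arbitrarily.
\end{itemize}

This is possible because $2a\leq b$, and because $\nu<1$ implies $b>d\geq4$ and hence $4a\leq b$. If the board is exhausted during the phase, the remaining rounds are empty. In either case no edge of $S$ is free at the end of the phase. The values are then updated.

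\begin{itemize}
\item Every box containing an edge of Maker gets value $0$.
\item After a full phase, the value of every other box $B$ is multiplied by $1+\gamma\sigma(B)/a$.
\item After a short phase, the saturated boxes also get value $0$, and the remaining values stay the same.
\end{itemize}

In a box with no edge of Maker, Breaker has claimed at least $\sigma(B)$ edges during the phase. Since $1+x\leq e^x$, Invariant \ref{values} is preserved.

\subsection{The effect of a phase}

\begin{lemma}\label{phase}
After a full phase,
\[\Psi'\leq e^{-600\lambda}\Psi\qquad\text{and}\qquad\Theta'\leq2\gamma\Theta.\]
After a short phase,
\[\Psi'\leq e^{13\lambda}\Psi\qquad\text{and}\qquad\Theta'\leq\max\{0.8\,\Theta,\ d^{-1/5}\Psi'\}.\]
\end{lemma}

\begin{proof}
Write $\Phi'(T)=\Phi(T)+g(T)-\ell(T)$, where $\ell(T)$ is the total old value of the boxes of $T$ that are set to $0$, and $g(T)$ is the total increase in its other boxes. The boxes of $T$ are disjoint and have value at most $1$. Hence $g(T)\leq\gamma|S|/a\leq2\gamma K$ and $\ell(T)\leq K+|S|/a\leq3K$. By \eqref{length}, both $\lambda g(T)$ and $\lambda\ell(T)$ are at most $4\gamma d^{-3/10}\leq0.01$. In particular,
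\begin{equation}\label{linear}
e^{\lambda(\ell(T)-g(T))}\leq1+2\lambda\ell(T)-\tfrac12\lambda g(T).
\end{equation}

We first show that the changes in $\rho$ add little weight. Put
\[z(T)=\max\{0,\rho'(T)-\rho(T)\}\,e^{-\lambda\Phi'(T)},\]
so that
\begin{equation}\label{split}
\pi'(T)\leq\pi(T)e^{\lambda(\ell(T)-g(T))}+z(T).
\end{equation}
If $\nu=1$, then $\rho$ never increases and $z=0$. Suppose that $\nu<1$, and let $R$ be the total running weight at the start of some round. An edge claimed by Breaker lowers the total running weight by its danger, and increases no danger. After his $2a$ greedy choices, every free edge therefore has danger at most $R/(2a)\leq4R/b$. Maker's edge multiplies the running weight of each forest containing it by $1/\nu=b/d$, so it adds at most $4R/d$ in total. Summing over the $K$ rounds, and using $\lambda\ell(T)\leq0.01$, we obtain
\begin{equation}\label{forests}
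\sum_Tz(T)\leq e^{0.01}\left((1+4/d)^K-1\right)\Psi\leq17d^{-4/5}\Psi\leq\lambda\Psi.
\end{equation}

Combining \eqref{linear}, \eqref{split} and \eqref{forests} gives
\begin{equation}\label{newpsi}
\Psi'\leq(1+\lambda)\Psi+2\lambda\sum_T\pi(T)\ell(T)-\frac\lambda2\sum_T\pi(T)g(T).
\end{equation}
For the loads, recall that an edge lies in at most one box of each candidate and that $\omega'\leq1$. Also, $\lambda\Psi\leq0.01\,\Theta$ by \eqref{range}. Hence \eqref{split} and \eqref{forests} give, for every edge $f$,
\begin{equation}\label{newload}
w'(f)\leq1.02\sum_{B\ni f}\pi(T_B)\omega'(B)+0.01\,\Theta.
\end{equation}

Maker claims at most $K$ edges in the phase, and each of them was free at its beginning. The boxes containing these edges thus have total mass at most $K\Theta$. There are two cases.

\begin{itemize}
\item \textbf{Case 1:} the phase is full. Then $\sum_T\pi(T)\ell(T)\leq K\Theta$. The sum in \eqref{hits} is at least $\frac32aK\Theta$, and the boxes spoiled by Maker contribute at most $aK\Theta$ to it. Therefore
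\[\sum_T\pi(T)g(T)\geq\frac\gamma a\left(\frac32aK\Theta-aK\Theta\right)=\frac\gamma2K\Theta.\]
By \eqref{newpsi} and \eqref{length},
\[\Psi'\leq(1+\lambda)\Psi-\lambda(\gamma/4-2)K\Theta\leq(1-747\lambda)\Psi\leq e^{-600\lambda}\Psi.\]
No value grows by a factor of more than $1+\gamma$, so \eqref{newload} gives $w'(f)\leq2\gamma\Theta$ for every free edge $f$. Moreover $d^{-1/5}\Psi'\leq\Theta$. Hence $\Theta'\leq2\gamma\Theta$.

\item \textbf{Case 2:} the phase is short. By \eqref{hits}, the saturated boxes have total mass at most $\Theta|S|/a\leq2K\Theta$. Thus $\sum_T\pi(T)\ell(T)\leq3K\Theta\leq6\Psi$, and \eqref{newpsi} gives $\Psi'\leq(1+13\lambda)\Psi$.

An edge $f$ that is still free does not belong to $S$, and it could not be added to $S$. So the unsaturated boxes containing $f$ had total mass less than $\frac34\Theta$. The saturated ones now have value $0$, and \eqref{newload} gives $w'(f)\leq0.8\,\Theta$.\qedhere
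\end{itemize}
\end{proof}

\subsection{The end of the game}

Consider the potential
\[P=\log\Psi+65\lambda\log\Theta.\]
By Lemma \ref{phase}, a full phase does not increase $P$, because $65\log6000<600$. Neither does a short phase with $\Theta'\leq0.8\,\Theta$, because $65\log(5/4)>13$.

Call the remaining short phases \emph{idle}. In an idle phase,
\[0.8\,\Theta<\Theta'=d^{-1/5}\Psi'\leq e^{13\lambda}d^{-1/5}\Psi\leq e^{13\lambda}\Theta.\]
So $P$ increases by at most $13\lambda(1+65\lambda)\leq14\lambda$, and $K\geq\Psi/\Theta\geq d^{1/5}/2$. Only the last phase can be cut short by the end of the game, so there are at most $2nd^{4/5}+1\leq3nd^{4/5}$ idle phases. Over the whole game, $P$ increases by at most $42nd^{3/10}$.

By \eqref{range}, $P$ lies between $(1+65\lambda)\log\Psi-13\lambda\log d$ and $(1+65\lambda)\log\Psi$. The initial and final total weights therefore satisfy
\begin{equation}\label{growth}
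\log\Psi_{\rm end}\leq\log\Psi_0+43nd^{3/10}.
\end{equation}

It remains to estimate $\Psi_0$. If we root each component of a candidate, then every vertex of $K_n$ is outside the forest, is a root, or has one of fewer than $n$ possible parents. Hence
\[\sum_T\nu^{|E(T)|}\leq(2+n\nu)^n\leq(2+d^2)^n.\]
Maker's first edge multiplies each $\rho(T)$ by at most $1/\nu\leq n$, so initially $\sum_T\rho(T)\leq d^{3n}$. That edge also spoils at most one box of each candidate, so initially $\Phi(T)\geq nd^{9/10}/\log d$ by \eqref{sizes}. Together with \eqref{growth}, this yields
\[\log\Psi_{\rm end}\leq n\left(3\log d-\frac{d^{2/5}}{\log d}+43d^{3/10}\right)<0.\]
This proves \eqref{goal}, and with it part (i) of Theorem \ref{main}.

\subsection{The random strategy}

For part (ii) we use two known results. The first is Theorem 3 of \cite{Kri}. It is stated there as the existence of a strategy, but its proof gives the form below (see also \cite[Theorem 5]{Lam}). The second is the main theorem of \cite{KriNen}, with its parameter set to $1/10$.

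\begin{theo}\label{kri}
For every $\epsilon>0$ there is $c'>0$ such that, for $b\leq(1/2-\epsilon)n$ and against any strategy of Breaker, uniformly random play whp gives Maker $\ccl(M)\geq c'\sqrt n$.
\end{theo}

\begin{theo}\label{krinen}
There are $\beta>0$, $n_0$ and $D_0$ with the following property. Let $H$ be a graph with $n'\geq n_0$ vertices and maximum degree at most $D$, where $D\geq D_0$. Suppose that $e_H(X,V(H)\setminus X)$ is at least $0.1D|X|$ whenever $|X|\leq n'/2$, and at least $0.6D|X|$ whenever $|X|\leq n'/10$. Then $\ccl(H)\geq\beta\sqrt{n'D/\log D}$.
\end{theo}

Our target is a minor of order $\sqrt{nd/\log d}$. Theorem \ref{kri} provides one when $d$ is bounded, so assume again that $d$ exceeds a large absolute constant. Set $\delta=10^{-6}$, $m=\lfloor\delta nd\rfloor$ and $r=2m/n$.

As in \cite{BedLuc}, we compare $M$ with a random graph. Maker can implement her strategy by revealing the edges of $K_n$ in a uniformly random order, continuing on each turn until she finds a free one. Let $G$ consist of the first $m$ edges revealed. When one of them is revealed, Breaker owns at most $bm$ edges. Conditionally on the past, it is his with probability at most $bm/(\binom n2-m)\leq3\delta$. By Chernoff's inequality, whp at most $4\delta m=2\delta rn$ edges of $G$ are missing from $M$.

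We also have whp that every set $X$ of $x$ vertices satisfies
\begin{equation}\label{jumbled}
\left|e_G(X)-\frac{rx^2}{2n}\right|\leq\delta rx.
\end{equation}
Indeed, $e_G(X)$ is hypergeometric, with mean between $rx^2/(2n)-rx/n$ and $rx^2/(2n)$. If $x\geq\delta^2n/100$, then \eqref{jumbled} fails with probability at most $2e^{-\delta^2rx/8}\leq3^{-n}$. For smaller $x\geq1$ only an excess of edges is possible, and its probability is at most $(2x/(\delta n))^{\delta rx}\leq(x/(25n))^{2x}$. A union bound over $X$ proves the claim.

Assume that both events hold. Applying \eqref{jumbled} to the complement of $X$, we see that the number of edges of $G$ meeting $X$ is within $\delta rn$ of $rx-rx^2/(2n)$. The degrees of the vertices of $X$ thus sum to at most $rx+2\delta rn$. It follows that at most $40\delta n$ vertices have degree above $1.05r$ in $G$, and that they meet at most $42\delta rn$ edges.

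Delete these vertices from $G\cap M$, and then repeatedly delete any vertex whose current degree is below $0.95r$. If the total number of deleted vertices reached $y=\lceil n/100\rceil$, counting the edges of $G$ that meet them would give
\[0.99ry-\delta rn\leq42\delta rn+0.95ry+2\delta rn,\]
which is false. We are left with a graph $H\subseteq M$ on at least $0.99n$ vertices, with all degrees between $0.95r$ and $D=1.05r$. By \eqref{jumbled}, every $X\subseteq V(H)$ satisfies
\[e_H(X,V(H)\setminus X)\geq0.95r|X|-2e_G(X)\geq\left(0.95-\frac{|X|}n-2\delta\right)r|X|.\]
So Theorem \ref{krinen} applies to $H$. Since $\delta d\leq D\leq d$, it gives $\ccl(M)=\Omega(\sqrt{nd/\log d})$, proving part (ii).

The game is finite and has perfect information. As no strategy of Breaker is certain to prevent such a minor, Maker also has a deterministic strategy that builds one. This completes the proof of Theorem \ref{main}.

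\section{Proof of Theorem \ref{fixed}}\label{section3}

Maker will first join a fixed family of sets to each other, and only afterwards make them connected. For the second step she uses a reserved set of vertices, much as in Thomason's construction of minors in dense graphs \cite{Tho}. We need Beck's biased version \cite{Bec} of the Erd\H{o}s--Selfridge criterion \cite{ErdSel}.

\begin{theo}\label{beck}
Let $\mathcal A$ be a family of subsets of a finite board, with $\sum_{A\in\mathcal A}2^{-|A|/b}<1/2$. A player who claims one element per turn, against an opponent who claims $b$, can claim an element of every $A\in\mathcal A$, no matter who starts.
\end{theo}

Fix a small $\epsilon>0$. Put $q=1-1/b$ and $s=\bigl\lceil\sqrt{\log_{1/q}n}\,\bigr\rceil$. Reserve a set $W$ of $\lceil\epsilon n\rceil$ vertices, and choose $t=\lfloor(n-|W|)/s\rfloor$ disjoint sets $V_1,\dots,V_t$ of size $s$ outside $W$. The edges between two of these sets form a box, and there are $N=\binom t2\leq n^2/s^2$ boxes.

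Call a box \emph{open} if it has a free edge and no edge of Maker. In the first stage, as long as there is an open box, Maker plays in an open box with the most edges of Breaker. This takes at most $N$ rounds.

Let $A_j$ be the number of boxes in which Breaker claims at least $j$ edges before Maker claims any, and let $R_j=\sum_{i\geq j}A_i$. Thus $R_j$ counts the edges that Breaker claims in an open box where he already has at least $j-1$ edges. Consider a turn in which he claims such an edge. Either he fills that box in the same turn, or Maker replies in an open box with at least $j$ of his edges. In both cases a box counted by $A_j$ stops being open. So there are at most $A_j$ such turns, and $R_j\leq bA_j$. Hence $R_{j+1}=R_j-A_j\leq qR_j$, and the number of boxes filled by Breaker is
\[R_{s^2}\leq q^{s^2-1}bN\leq2bN/n=o(n).\]

After the first stage Breaker has at most $bN$ edges. Discard every set $V_i$ containing a vertex with more than $|W|/2$ edges of Breaker to $W$. This removes at most $2bN/|W|=o(t)$ sets. Let $U$ be the union of the remaining ones, and let $\eta>0$ be small in terms of $\epsilon$ and $b$. In the second stage Maker applies Theorem \ref{beck} to the following sets of free edges:
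\begin{itemize}
\item for $v\in U$, every set obtained by removing $\lfloor\eta n\rfloor$ edges from the set of free edges between $v$ and $W$;
\item for disjoint $X,Y\subseteq W$ of size at least $\eta n/5$, the set of free edges between $X$ and $Y$.
\end{itemize}
The sum in the criterion is at most
\[n\binom n{\lfloor\eta n\rfloor}2^{-(\epsilon/2-\eta)n/b}+4^n2^{-(\eta^2n^2/25-bN)/b}=o(1).\]
So in $M$ every vertex of $U$ has at least $\eta n$ neighbours in $W$, and any two sets $X,Y$ as above are joined by an edge.

We now enlarge the remaining sets $V_i$ to branch sets, using each vertex of $W$ at most once. While at most $\eta n/2$ vertices of $W$ have been used, every vertex of $U$ has at least $\eta n/2$ unused neighbours in $W$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item Any two vertices of $U$ are joined by a path of length three whose inner vertices are unused vertices of $W$.
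\item For every $U'\subseteq U$, some unused vertex of $W$ has at least $\eta|U'|/2$ neighbours in $U'$.
\end{enumerate}
By (b), we can cover $V_i$ by $O(\log s)$ stars with unused centres in $W$. By (a), we can link these stars into a connected set with $O(\log s)$ further vertices. For each box between two remaining sets that Breaker has filled, we take one more path from (a) and add its inner vertices to one of the two branch sets. In total we use $O(t\log s)+o(n)=o(n)$ vertices of $W$, so (a) and (b) stay available throughout.

The result is a complete minor of order $(1-\epsilon-o(1))n/s$. As $\epsilon$ was arbitrary, Theorem \ref{fixed} follows.

\section{The unbiased game}\label{section4}

We now prove Theorem \ref{unbiased}. For the upper bound, let $j=\lceil2\log_2n\rceil+1$. Since $\binom nj2^{-\binom j2}\leq1/j!<1/2$, Theorem \ref{beck} lets Breaker keep $M$ free of $K_j$. The branch sets consisting of one vertex form a clique, so a $K_t$-minor in $M$ uses at least $2t-(j-1)$ vertices. Hence $t\leq n/2+\log_2n+1$.

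For the lower bound, Maker builds a matching whose edges will serve as branch sets. Along the way she designates pairwise disjoint \emph{couples} of free edges. Whenever Breaker takes an edge of a couple whose other edge is free, she takes the other edge. This gives her an edge of every couple.

Call an edge of Breaker \emph{stray} if it is not in a couple, and call a vertex \emph{heavy} if it lies in at least $n^{1/3}$ stray edges. On her first move, and after every stray edge, Maker extends the matching as follows, as long as at least $2n^{2/3}$ vertices are uncovered. During this stage there are at most $n/2$ stray edges, and hence at most $n^{2/3}$ heavy vertices. The edges in couples will always join covered vertices, so every claimed edge at an uncovered vertex is stray.

Maker picks an uncovered vertex $u$ that is not heavy. She excludes $u$ itself, the vertices joined to $u$ by a stray edge, and the vertices joined to $u$ by a path of two stray edges whose middle vertex is not heavy. This excludes at most $1+n^{1/3}+n^{2/3}<2n^{2/3}$ vertices. She picks an uncovered vertex $v$ that is not excluded, and claims $uv$. For every earlier matching edge $xy$ without a heavy end, each of $x$ and $y$ has a free edge to $\{u,v\}$. She makes these two edges a new couple.

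When this stage ends, the matching has more than $n/2-n^{2/3}$ edges, and at most $n^{2/3}$ of them have a heavy end. Any two of the others have a couple between them. Maker keeps answering in the couples and otherwise plays arbitrarily. She obtains a complete minor of order at least $n/2-2n^{2/3}$, which proves Theorem \ref{unbiased}.

\begin{proof}[Proof of Corollary \ref{threshold}]
For the first statement let $x=t^2/n\geq4$, and let $A$ be a large absolute constant. We apply Theorem \ref{main} with $\epsilon=1/4$. If $d\geq Ax\log x$, then $c^2d/\log d\geq x$, so Maker wins. If $2\leq d\leq(x\log x)/A$, then $C^2d/\log d<x$, so Breaker wins. If $d<2$, Breaker wins by \cite{BedPik}. Since $n/(x\log x)\geq1$ in the given range, the threshold bias is $\Theta(n/(x\log x))$.

For the second statement, Maker wins at $b=1$ by Theorem \ref{unbiased}, and Breaker wins at $b=2$ by Theorem \ref{main}(i).
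\end{proof}

\section{Concluding remarks}

We have not determined the leading constant of $h(n,b)$ for any $b\geq2$. Our strategy for Breaker loses a constant factor in two places. The parameter $\gamma$ has to be large so that full phases pay for short ones, and the initial values cannot be too small because the weights must change little within a phase. It would be interesting to know whether Theorem \ref{fixed} is tight. More generally, is $h(n,b)$ asymptotic to the typical Hadwiger number of $G(n,1/b)$ whenever $2\leq b=o(n)$?

The order of $h(n,b)$ for $b=(1/2-o(1))n$, where Maker's graph has only slightly more edges than a spanning tree, is also not covered by our results.

\end{document}
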